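\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sO}{\mathcal{O}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\CM}{\lambda_{\rm CM}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Ampleness of the CM line bundle on KSBA moduli spaces via Chow forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Patakfalvi and Xu that the CM line
bundle is ample on the moduli space of KSBA stable varieties or pairs. It is
deduced from Fujino's semipositivity theorem by elementary projective geometry.
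\end{abstract}
\tableofcontents

\section{Introduction}

The ground field $k$ has characteristic zero. The moduli space of canonically
polarized manifolds is compactified by the moduli space of KSBA stable
varieties, which is constructed as a proper algebraic space (see \cite{Kol23}).
Its projectivity was proved by combining Koll\'ar's ampleness lemma
\cite{Kol90} with Fujino's semipositivity theorem \cite{Fuj18}. The case of
pairs is due to Kov\'acs and Patakfalvi \cite{KP17}, and a second proof,
through an auxiliary moduli space, was given in \cite{FI21}.

These spaces carry a distinguished $\bQ$-line bundle, the CM line bundle of
\cite{Tia97,PT09}. The purpose of this note is to give a simpler proof of the
following two theorems of Patakfalvi and Xu \cite{PX17}.

\begin{theorem}\label{t-moduli}
On the moduli space of KSBA stable varieties, or of KSBA stable pairs, with
fixed numerical invariants, the CM line bundle is ample.
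\end{theorem}

\begin{theorem}\label{t-family}
Let $f\colon (X,D)\to T$ be a KSBA stable family of relative dimension $n$ over
a normal variety. If each isomorphism class of pairs occurs only finitely many
times among the fibers, then $f_*((K_{X/T}+D)^{n+1})$ is ample.
\end{theorem}

The proof in \cite{PX17} starts from the theorem of \cite{KP17} that
$E=f_*\sO_X(r(K_{X/T}+D))$ is big for a family of maximal variation with klt
general fiber. It reaches log canonical fibers by the minimal model program and
an induction on $\dim T$. It then reaches semi log canonical fibers by showing
that the normalization of a stable family is stable and by gluing theory.
Another proof can be assembled from the slope inequality of Codogni, Tasin and
Viviani \cite{CTV23}, which says that $r^{n+1}\CM-\det E$ is nef, and the
ampleness of $\det E$ \cite{KP17}. Both routes thus rest on the main results of
\cite{KP17}.

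The only positivity theorem for stable families that we use is Fujino's theorem
that $E$ is \emph{nef}, on which those routes depend as well. Embed $X$ in
$\bP(E)$. For $D=0$, the Chow forms of the fibers give a homomorphism from a
tensor power of $E$ to a multiple of $\CM$, and this homomorphism remembers the
fibers. A line bundle receiving such a homomorphism is big (Lemma
\ref{l-ample}). For $D\neq0$ we also need the Chow forms of the boundary, and
the Euler sequence bounds their contribution by a multiple of $\CM$ (Lemma
\ref{l-boundary}). There is no case division by singularities, no induction and
no further use of the minimal model program. The projectivity of the moduli
spaces is not assumed, and follows from Theorem \ref{t-moduli}.

The tools have well known origins. Lemma \ref{l-ample} is the rank one case of
Koll\'ar's ampleness lemma \cite[3.9]{Kol90}, in the form without a condition
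on stabilizers found in \cite{KP17}. We give a complete proof, which keeps the
idea of passing to frames of $E$. The relation between Chow forms and the top
self-intersection (Lemma \ref{l-chow}) is classical; see \cite{KM76,Zha96}.
Cornalba and Harris \cite{CH88} obtain effective divisors by evaluating
invariant polynomials on Hilbert points. We evaluate polynomials in the same
way, but the nefness of $E$ allows arbitrary polynomials, so GIT stability
plays no role. Lemma \ref{l-boundary} is a relative version of the classical
construction of sections of $K+(n+1)L$ by Jacobian determinants. Closely
related classes occur in the study of hyperdiscriminants; see
\cite{Pau12,Reb26}.

\section{Preliminary}

\subsection{Notation and Conventions}

Ampleness can be checked after a field extension, so we take $k$ algebraically
closed. Varieties are irreducible, but the total space and the fibers of a
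family may be reducible. Points are closed unless called generic. For
demi-normal schemes and semi log canonical (slc) pairs see
\cite[Chapter 5]{Kol13}. Line bundles are written additively when convenient,
and $\bP(E)$ parametrizes rank one quotients of $E$.

Pullbacks, direct sums, and symmetric and exterior powers of nef vector bundles
are nef, and a nef bundle twisted by an ample line bundle is ample
\cite[Sections 6.1 and 6.2]{Laz04}. We record two standard facts.

\begin{lemma}\label{l-psef}
Let $T$ be a smooth projective variety.
\begin{enumerate}
\item[\rm (a)] If $F$ is a nef vector bundle and $F\to\sO_T(\Lambda)$ is a
nonzero homomorphism, then $\Lambda$ is pseudo-effective.
\item[\rm (b)] Let $g\colon Y\to T$ be a morphism from a projective variety of
dimension $\dim T+e$, where $e\geq0$. If $L$ is a nef and $B$ a
pseudo-effective Cartier divisor on $Y$, then $g_*(L^e\cdot B)$ is
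pseudo-effective.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A$ be ample on $T$ and $a>0$. For $b\gg0$, the $b$-th symmetric power
of the ample bundle $\Sym^a(F)\otimes\sO_T(A)$ is globally generated. It maps
nontrivially to $\sO_T(b(a\Lambda+A))$, which therefore has a nonzero section.
Let $a\to\infty$.

(b) For $A$ ample on $Y$ and rational $\epsilon>0$, the class
$(L+\epsilon A)^e\cdot(B+\epsilon A)$ is represented by an effective
$\bQ$-cycle. Push it forward and let $\epsilon\to0$.
\end{proof}

\subsection{KSBA stable family}\label{ss-ksba}

\begin{definition}
A \emph{KSBA stable pair} is a projective slc pair with ample log canonical
divisor. A \emph{KSBA stable family} $f\colon(X,D)\to T$ over a normal variety
consists of a flat proper morphism $f$ and an effective $\bQ$-divisor $D$ such
that $\Supp D$ contains no generic point and no codimension one singular point
of a fiber, $K_{X/T}+D$ is $\bQ$-Cartier, and all fibers $(X_t,D_t)$ are KSBA
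stable pairs. The family has \emph{maximal variation} if, over some dense open
subset of $T$, each isomorphism class of pairs occurs only finitely many times.
\end{definition}

We assume that the relative dimension $n$ is positive, the case $n=0$ being
trivial. The scheme $X$ is demi-normal, and all irreducible components of $X$
and of $\Supp D$ dominate $T$. Stable families pull back along morphisms of
normal varieties, compatibly with $K_{X/T}+D$, and over a smooth curve the
total space $(X,D)$ is slc. See \cite[Sections 2.1 and 4.1]{Kol23}.

Fix the dimension, the volume, and a possibly empty list of rational
coefficients $a_i$. The stable pairs $(X,\sum a_iD_i)$ with these invariants,
where the $D_i$ are effective integral divisors, are parametrized by a proper
Deligne--Mumford stack $\sM$ (\cite[Chapter 8]{Kol23}, \cite{HMX18}). Its
coarse space $M$ is the moduli space in Theorem \ref{t-moduli}, and the empty
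list gives the moduli space of stable varieties. We regard $M$ only as a proper
algebraic space. A divisor can be written as $\sum a_iD_i$ in only finitely
many ways, so a pair $(X,D)$ underlies only finitely many points of $M$.

\subsection{CM line bundle}

Let $f\colon(X,D)\to T$ be a KSBA stable family. Choose $r>0$ so divisible that
$rD$ is integral and
\[
L:=r(K_{X/T}+D)
\]
is Cartier, $f$-very ample, and without higher cohomology on the fibers. In the
Knudsen--Mumford expansion \cite{KM76}
\[
\det Rf_*\sO_X(jL)=\sum_{i=0}^{n+1}\binom{j}{i}\lambda_i ,
\]
the leading coefficient defines the $\bQ$-line bundle
$\CM:=r^{-n-1}\lambda_{n+1}$. The construction commutes with base change. It
therefore gives a $\bQ$-line bundle on $\sM$, which descends to $M$. Over a
normal base, Riemann--Roch gives
\begin{equation}\label{e-cm}
c_1(\CM)=f_*\bigl((K_{X/T}+D)^{n+1}\bigr)=r^{-n-1}f_*(L^{n+1}).
\end{equation}
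The definition of the CM line bundle for an arbitrary polarization also
involves $\lambda_n$, and in our situation it has the same class \eqref{e-cm};
see \cite{FR06,WX14}. We use only \eqref{e-cm} and base change, so the proof
applies to either definition.

\begin{theorem}[Fujino]\label{t-fujino}
If $T$ is smooth and projective, then $E:=f_*\sO_X(L)$ is a nef vector bundle.
\end{theorem}

Indeed, $E$ is locally free and commutes with base change by the choice of $r$.
So one may assume that $T$ is a curve, and then this is a special case of
\cite[Theorem 1.11]{Fuj18}.

\subsection{Chow form}\label{ss-chow}

In this subsection and the next, $T$ is a smooth projective variety of
dimension $d>0$, and $E$ is any vector bundle of rank $N\geq2$ on $T$. Let
$\pi\colon\bP(E)\to T$ be the projection and $L$ the class of $\sO(1)$. For a
cycle $Y$ of pure dimension $d+e$ on $\bP(E)$, with $e\geq0$, put
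\[
\lambda(Y):=\pi_*(L^{e+1}\cdot Y).
\]
This is a divisor class on $T$. If $E$ is nef and $Y$ is effective, then
$\lambda(Y)$ is pseudo-effective by Lemma \ref{l-psef}(b).

A homomorphism $\phi\colon E^{\otimes q}\to\sO_T(\Lambda)$ gives at each
$t\in T$ a linear form $\phi_t$ on $E_t^{\otimes q}$, defined up to a nonzero
scalar. We say that an isomorphism $\beta\colon E_t\to E_u$ \emph{preserves}
$\phi$ if $\phi_u\circ\beta^{\otimes q}$ equals $\phi_t$ up to a nonzero
scalar.

\begin{lemma}\label{l-chow}
Let $Y\subset\bP(E)$ be a subvariety of dimension $d+e$ which dominates $T$.
There are $q>0$ and a homomorphism
\[
\phi_Y\colon E^{\otimes q}\to\sO_T(\lambda(Y))
\]
with the following property. If $\dim Y_t=\dim Y_u=e$, then $\phi_{Y,t}\neq0$,
and every isomorphism $E_t\to E_u$ preserving $\phi_Y$ identifies the subsets
$Y_t\subset\bP(E_t)$ and $Y_u\subset\bP(E_u)$.
\end{lemma}

\begin{proof}
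Let $\rho\colon G\to T$ be the fiber product of $e+1$ copies of $\bP(E^*)$,
with tautological classes $h_0,\dots,h_e$. A point of $G$ over $t$ is a tuple
$([s_0],\dots,[s_e])$ of nonzero linear forms $s_i\in E_t$ on $\bP(E_t)$, each
taken up to scalar. Let $I\subset Y\times_TG$ be defined by
$s_0(y)=\dots=s_e(y)=0$. It is a $(\bP^{N-2})^{e+1}$-bundle over $Y$, hence a
variety of dimension $\dim G-1$, and its class is $\prod_{i}(L+h_i)$.

Let $p\colon Y\times_TG\to G$ be the projection, and let $\delta>0$ be the
degree of a general $Y_t$. By flat base change,
$p_*(L^j)=\rho^*\pi_*(L^j\cdot Y)$. This equals $\rho^*\lambda(Y)$ for $j=e+1$,
equals $\delta[G]$ for $j=e$, and vanishes for $j<e$. Hence
\[
p_*[I]\sim\rho^*\lambda(Y)+\delta(h_0+\dots+h_e).
\]
In particular $p_*[I]\neq0$, so it is an effective divisor with support $p(I)$.
Its equation is a section of
$\sO_T(\lambda(Y))\otimes(\Sym^\delta E^*)^{\otimes(e+1)}$. Viewing polynomials
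as symmetric tensors, we obtain $\phi_Y$, with $q=\delta(e+1)$. By
construction, for nonzero $s_0,\dots,s_e\in E_t$,
\begin{equation}\label{e-chow}
\phi_{Y,t}(s_0^{\otimes\delta}\otimes\dots\otimes s_e^{\otimes\delta})=0
\iff s_0,\dots,s_e\text{ have a common zero on }Y_t .
\end{equation}

Suppose that $\dim Y_t=e$. Then $e+1$ general linear forms have no common zero
on $Y_t$, so $\phi_{Y,t}\neq0$. Neither do $e+1$ general linear forms vanishing
at a given point $x\notin Y_t$. Thus $x\in Y_t$ if and only if the equation on
the left of \eqref{e-chow} holds for all $s_i$ vanishing at $x$. This describes
$Y_t$ in terms of $\phi_{Y,t}$ and proves the last assertion.
\end{proof}

\subsection{Ampleness lemma in rank one}

\begin{lemma}\label{l-ample}
Assume that $E$ is nef. Let $\phi\colon E^{\otimes q}\to\sO_T(\Lambda)$ be a
homomorphism which vanishes nowhere on a dense open set $U\subset T$. Suppose
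that for each $t\in U$ only finitely many $u\in U$ admit an isomorphism
$E_t\to E_u$ preserving $\phi$. Then $\Lambda$ is big.
\end{lemma}

\begin{proof}
Let $P$ be the projective space of nonzero linear forms on $(k^N)^{\otimes q}$
up to scalar. The frames $\alpha\colon k^N\xrightarrow{\sim}E_t$ with $t\in U$
form an irreducible variety. Let $\Gamma\subset T\times P$ be the closure of
its image under
\[
(t,\alpha)\longmapsto\bigl(t,[\phi_t\circ\alpha^{\otimes q}]\bigr),
\]
and let $Q\subset P$ be the projection of $\Gamma$. The image of the frames
contains a dense open subset of $\Gamma$, and by hypothesis it has finite
fibers over $P$. So $\dim Q=\dim\Gamma$.

Choose a reduced ample divisor $H\subset T$ all of whose components meet $U$.
The closed set $\Gamma\cap(H\times P)$ has smaller dimension than $\Gamma$, so
its projection $Q_H$ is a proper closed subset of $Q$. Pick a homogeneous
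polynomial $R$, of degree $a>0$, which vanishes on $Q_H$ but not on $Q$.

Now let $t\in T$ be arbitrary, and let $\alpha\colon k^N\to E_t$ be any linear
map, that is, any element of $E_t^{\oplus N}$. Then
$R(\phi_t\circ\alpha^{\otimes q})$ is a well defined element of the fiber of
$\sO_T(a\Lambda)$ at $t$. In local trivializations it is a homogeneous
polynomial of degree $aq$ in $\alpha$, whose coefficients are regular functions
of $t$. It therefore defines a homomorphism
\[
\psi\colon\Sym^{aq}(E^{\oplus N})\to\sO_T(a\Lambda).
\]
As $R$ does not vanish on $Q$, we have $\psi\neq0$. For $t\in H\cap U$ the
polynomial vanishes at every invertible $\alpha$, hence identically. So $\psi$
factors through $\sO_T(a\Lambda-H)$. By Lemma \ref{l-psef}(a), $a\Lambda-H$ is
pseudo-effective, and thus $\Lambda$ is big.
\end{proof}

\section{Proof of Main Theorems}

\subsection{Smooth projective base}

Let $f\colon(X,D)\to T$ be a KSBA stable family over a smooth projective
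variety of positive dimension. Take $L=r(K_{X/T}+D)$ as above and
$E=f_*\sO_X(L)$, which is nef by Theorem \ref{t-fujino}. We have an embedding
$X\subset\bP(E)$ under which $\sO(1)$ restricts to $\sO_X(L)$. In particular
$L$ is nef. In the notation of Section \ref{ss-chow},
\[
\lambda(X)=r^{n+1}\CM\qquad\text{and}\qquad\lambda(D)=f_*(L^n\cdot D).
\]
The following lemma is needed only when $D\neq0$.

\begin{lemma}\label{l-boundary}
Put $c=r(n+1)+1$. Then $c\lambda(X)-\lambda(rD)$ is pseudo-effective.
\end{lemma}

\begin{proof}
Let $\mu\colon W\to X$ be the disjoint union of projective resolutions of the
irreducible components of $X$. Put $g=f\circ\mu$, $L_W=\mu^*L$ and
$K_{W/T}=K_W-g^*K_T$. The Euler sequence
\[
0\to\Omega^1_{\bP(E)/T}(1)\to\pi^*E\to\sO(1)\to0
\]
gives a surjection $\bigwedge^{n+1}\pi^*E\to\Omega^n_{\bP(E)/T}(n+1)$. Pulling
back forms to $W$, we get
\[
\textstyle\bigwedge^{n+1}g^*E\longrightarrow
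\Omega^n_{W/T}\otimes\sO_W((n+1)L_W)\longrightarrow\sO_W(K_{W/T}+(n+1)L_W),
\]
where the second arrow comes from the wedge product
$\Omega^n_{W/T}\otimes g^*\omega_T\to\omega_W$. Both arrows are defined on all
of $W$. They are surjective on the dense open set where $g$ is smooth and
$W\to\bP(E)$ is an immersion. By Lemma \ref{l-psef}(a), $K_{W/T}+(n+1)L_W$ is
pseudo-effective on every component of $W$.

On the normalization of $X$, the pullback of $K_X+D$ is the sum of the
canonical divisor, the strict transform of $D$ and the conductor divisor
\cite[5.7]{Kol13}. As $\mu$ factors through the normalization, we get an
equality of rational cycle classes on $X$,
\[
\mu_*K_{W/T}=\tfrac1r\,L\cdot[X]-D-\Sigma,
\]
where the effective cycle $\Sigma$ is the pushforward of the conductor. The
projection formula now gives
\[
r\,g_*\bigl(L_W^n\cdot(K_{W/T}+(n+1)L_W)\bigr)
=c\lambda(X)-\lambda(rD)-\lambda(r\Sigma).
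\]
The left hand side and $\lambda(r\Sigma)$ are both pseudo-effective by Lemma
\ref{l-psef}(b), and the lemma follows.
\end{proof}

\begin{proposition}\label{p-big}
If $f$ has maximal variation, then $\CM$ is nef and big. In particular
$\CM^{\dim T}>0$.
\end{proposition}

\begin{proof}
For a smooth projective curve $C\to T$, the degree of $r^{n+1}\CM$ on $C$ is
the top self-intersection of the pullback of $L$ to $X\times_TC$. It is
nonnegative because $L$ is nef. Hence $\CM$ is nef.

Let $Y_1,\dots,Y_m$ be the irreducible components of $X$ together with those of
$D_{\rm red}=\Supp D$. Lemma \ref{l-chow} provides
\[
\phi:=\phi_{Y_1}\otimes\dots\otimes\phi_{Y_m}\colon
E^{\otimes q}\to\sO_T(\Lambda),\qquad
\Lambda=\lambda(X)+\lambda(D_{\rm red}).
\]
Choose a dense open set $U\subset T$ over which every $Y_j$ is flat with
reduced fibers, and over which each isomorphism class of pairs occurs only
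finitely many times. Then $\phi$ vanishes nowhere on $U$.

Let $t,u\in U$, and let $\beta\colon E_t\to E_u$ preserve $\phi$. A nonzero
tensor product determines its factors up to scalars, so $\beta$ preserves every
$\phi_{Y_j}$. The induced isomorphism $\bP(E_t)\cong\bP(E_u)$ therefore
identifies $(Y_j)_t$ with $(Y_j)_u$ for all $j$. The fibers of $f$ are reduced,
and over $U$ their boundaries are a fixed linear combination of the reduced
fibers of the components of $D$. Hence $(X_t,D_t)\cong(X_u,D_u)$. For a given
$t$ this leaves finitely many $u$, so $\Lambda$ is big by Lemma \ref{l-ample}.

Finally,
\[
(c+1)\lambda(X)=\Lambda+\bigl(c\lambda(X)-\lambda(rD)\bigr)
+\lambda(rD-D_{\rm red}).
\]
The second summand is pseudo-effective by Lemma \ref{l-boundary}, and the third
is pseudo-effective because $rD\geq D_{\rm red}$. So $\lambda(X)=r^{n+1}\CM$ is
big.
\end{proof}

\subsection{General case}

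We use the Nakai--Moishezon criterion for algebraic spaces \cite[3.11]{Kol90}:
a line bundle on a proper algebraic space is ample if its top self-intersection
is positive on every integral closed subspace of positive dimension.

\begin{proof}[Proof of Theorem \ref{t-moduli}]
Let $B\subset M$ be an integral closed subspace of dimension $d>0$. The stack
$\sM$ admits a finite surjection from a scheme \cite[16.6]{LMB00}. By Chow's
lemma and resolution of singularities, there is thus a smooth projective
variety $T$ with a generically finite surjection $T\to B$ that lifts to $\sM$.
The corresponding family over $T$ has maximal variation, so Proposition
\ref{p-big} gives
\[
\deg(T/B)\,(\CM^d\cdot B)=(\CM|_T)^d>0 .
\]
Hence $\CM$ is ample on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-family}]
By \eqref{e-cm} we have to show that $\CM$ is ample on $T$. When $T$ is proper,
no moduli space is needed. The pullback of the family to a projective
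resolution of any positive dimensional subvariety of $T$ has maximal variation,
so Proposition \ref{p-big} and the Nakai--Moishezon criterion apply.

In general, choose $r$ with $rD$ integral and write $D=\frac1r(rD)$. The family
defines a morphism $T\to M$ to the moduli space with the single coefficient
$\frac1r$, and this morphism is quasi-finite by hypothesis. By Zariski's main
theorem it is an open immersion followed by a finite morphism. Since $\CM$ is
ample on $M$ by Theorem \ref{t-moduli}, its pullback to $T$ is ample.
\end{proof}

\end{document}
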